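\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\vs{\varsigma}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\ov{\overline}
\def\wt{\widetilde}
\def\id{{\rm id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[One Fourier coefficient classifies antiholomorphic unfoldings]{One Fourier coefficient classifies the generic unfoldings of an antiholomorphic parabolic point of codimension $k\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

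\begin{abstract}
Rousseau's modulus of a generic unfolding of an antiholomorphic parabolic point of codimension $k$ consists of the formal invariant and of $kC(k)$ families of transition functions, where $C(k)$ is the Catalan number. We prove that, for $k\geq2$, all these functions can be replaced by one scalar power series in the canonical parameters. This series is the asymptotic expansion of the first nonzero Fourier coefficient of any one transition function, taken up to a phase. No further hypothesis is needed. If the parabolic germ is not conjugate to its normal form, then the squared absolute value of the series is enough, and for $k\geq3$ it also determines the formal invariant. For $k=1$, two coefficients are enough and one is not.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic parabolic germ of codimension $k$ is classified by its formal invariant and by $2k$ transition functions between Fatou coordinates (\'Ecalle \cite{E}, Voronin \cite{V}). The nonconstant Fourier coefficients of these functions are subject to no relation, so none of them can be left out. The transition functions persist when the germ is unfolded, and they classify the unfolding. This was proved in \cite{MRR} for generic families of codimension $1$, in \cite{Ri08} for one-parameter families, and in \cite{R15} for generic families of any codimension.

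Antiholomorphic parabolic germs were classified by Godin and Rousseau \cite{GR21}, who then treated the generic unfoldings of codimension $1$ \cite{GR23}. The case of codimension $k$ is the main theorem of Rousseau \cite{R23}. There, the family $f_\eps$ is written with canonical parameters $\eps\in\R^k$. These are complexified, and the complement of the discriminant is covered by $C(k)=\frac1{k+1}\binom{2k}{k}$ sectoral domains $\Omega_s$. The modulus consists of the formal invariant $b(\eps)$ and of $k$ transition functions $\Psi_{\ell,\eps,s}$ over each $\Omega_s$.

In this paper we show that, in contrast with the case of a single germ, almost all of this modulus is redundant. Once the Fatou coordinates are suitably normalized, the $n$-th Fourier coefficient of the $\ell$-th transition function has an asymptotic expansion $c_{\ell,n}\in\C[[\eps]]$ independent of $s$. Choose any $\ell$, and let $m\geq1$ be the least index with $c_{\ell,m}\neq0$. Theorem~\ref{thm:main} says that for $k\geq2$
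\begin{equation*}
\big(\,b,\ m,\ c_{\ell,m}\ \text{up to a factor } e^{iB},\ B\in\R[[\eps]]\,\big)
\end{equation*}
is a complete invariant under conjugacies tangent to the identity. If there is no such $m$, the family is conjugate to its normal form. Thus one keeps one domain out of $C(k)$, one function out of $k$, and one Fourier coefficient out of infinitely many. In particular, the way this coefficient depends on $\eps$ encodes the whole \'Ecalle--Voronin modulus of $f_0$.

The reason is the Stokes phenomenon in the parameter. The jump between two sums of $c_{\ell,m}$ involves the next coefficient of the same function, as well as coefficients of the neighboring functions. We compute the leading jumps and obtain explicit derivations which preserve the algebraic relations between the coefficients of two families. Applied repeatedly to one equality, they produce all the others.

The closest earlier results concern summability. Christopher and Rousseau \cite{CR} compared two presentations of the modulus in codimension $1$, and deduced that it is $\frac12$-summable. Rib\'on \cite{Ri10} proved that the Fatou coordinates and invariants of one-parameter unfoldings are multisummable. He deduced that conjugacy on a fixed disk along a sequence of parameters implies conjugacy of the families. In these works two families are compared through all their transition functions. Our exponential estimates use the same mechanism as \cite{Ri10}, and \eqref{eq:Xi} below is a form of the compatibility condition of \cite{CR}. The construction of Fatou coordinates is Shishikura's \cite{S}. The derivations are modeled on the alien derivations and bridge equation of \'Ecalle \cite{E}, and the principle that Stokes phenomena preserve algebraic relations goes back to Ramis \cite{Ra}.

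As a first application, we show that when $f_0$ is not conjugate to its normal form, $c_{\ell,m}$ can be replaced by the real series $|c_{\ell,m}|^2$. For $k\geq3$ one can then dispense with $b$ and $m$ as well. As a second application, we read on $m$ the existence of iterative roots and of an invariant real analytic curve. Examples show that neither the hypothesis $k\geq2$, nor the hypothesis on $f_0$ in the first application, can be removed. We do not determine which series occur.

\section{Prepared families}

\subsection{Generalities and notations}

We write $\sigma$ for complex conjugation, $T_B$ for the translation by $B$, $\D_r$ for the disk of radius $r$, and $\vs_j=(-1)^{j+1}$. A bar over a power series in $\eps$ conjugates its coefficients. The letters $c,C$ without indices denote positive constants. Let
$$P_\eps(z)=z^{k+1}+\sum_{j=0}^{k-1}\eps_jz^j,\qquad v_\eps=\frac{P_\eps(z)}{1+b(\eps)z^k}\,\frac{\partial}{\partial z},$$
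with $b$ analytic, and let $v_\eps^s$ be the flow of $v_\eps$. We put
$$t\cdot\eps=(t^{k+1-j}\eps_j)_j,\qquad\|\eps\|=\max_j|\eps_j|^{1/(k+1-j)},$$
so that $P_{t\cdot\eps}(t\zeta)=t^{k+1}P_\eps(\zeta)$.

\begin{definition}
A germ of holomorphic family is \emph{prepared} if $g_\eps=v_\eps^1+O(P_\eps^2)$. A germ of antiholomorphic family, real analytic in $\eps\in\R^k$, is \emph{prepared} if $b$ is real and $\sigma\circ f_\eps=v_\eps^{1/2}+O(P_\eps^2)$. A \emph{strict conjugacy} is a conjugacy $h_\eps(z)$ which preserves $\eps$, is holomorphic in $(z,\eps)$, and satisfies $h_0(z)=z+O(z^2)$.
\end{definition}

If $f$ is prepared, then $g_\eps=f_\eps\circ f_\eps$ extends to a prepared holomorphic family. By \cite[Section 2.2]{R23}, every generic unfolding can be prepared (for $k$ even, possibly after passing to the inverse). Moreover, two prepared families are conjugate if and only if they are strictly conjugate, where for $k$ even one may first have to transform one of them by $z\mapsto-z$. So it is enough to study strict conjugacy.

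\subsection{Abel's equation}

Let $g$ be a prepared holomorphic family. For $|z|\gg\|\eps\|$ we use the two time coordinates
$$X=\int_\infty^z\frac{d\zeta}{P_\eps(\zeta)},\qquad Z=X+b\log z+b\int_\infty^z\Big(\frac{\zeta^k}{P_\eps(\zeta)}-\frac1\zeta\Big)d\zeta .$$
Thus $X=-(1+O(\|\eps\|/|z|))/(kz^k)$, and $dZ=(1+bz^k)\,dX$ is the time form of $v_\eps$. Along any small solution $z(X)$ of $dz/dX=P_\eps(z)$, the map $g_\eps$ lifts to a map $G$. Both $G(X)-X$ and $G'(X)$ are holomorphic functions of $(z,\eps)$, equal to $1$ at the origin. We work where they differ from $1$ by less than a small constant $\delta$. Since $g$ is prepared,
\begin{equation}\label{eq:ZG}
Z\circ G=Z+1+O(P_\eps(z)).
\end{equation}
We recall two standard facts on Abel's equation $\phi\circ G=\phi+1$ (see \cite{S,MRR}).

\begin{lemma}\label{lem:abel}
\begin{enumerate}
\item Let $\mathcal L$ be a line or an open segment making an angle at least $\frac\pi8$ with $\R$, and let $G$ be defined within distance $3$ of $\mathcal L$. There is a solution on the strip between $\mathcal L$ and $G(\mathcal L)$ which embeds the quotient of the strip conformally in $\C/\Z$, surjectively if $\mathcal L$ is a line. It depends holomorphically on parameters if $G$ does.
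\item Let $\phi$ be a univalent solution on a disk of large radius $d$. At the center, $d\phi/dX=1+O(\delta+1/d)$. If $P_\eps(z)=O(d^{-1-1/k})$ on the disk, then $d\phi/dZ=1+O(d^{-1-1/k})$ at the center.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Linear interpolation gives a quasiconformal map $\chi$ from the strip between $\mathcal L$ and $\mathcal L+1$ to the given strip. Extend its Beltrami coefficient by periodicity, and by zero elsewhere. The solution $w$ of the Beltrami equation fixing $0,1,\infty$ commutes with $T_1$, and we take $\phi=w\circ\chi^{-1}$. Both $\chi$ and $w$ are holomorphic in the parameters \cite{AB}. As $\phi$ is holomorphic in $X$, the identity $\phi\circ\chi=w$ gives the same for $\phi$.

(2) Koebe's theorem gives $\phi''/\phi'=O(1/d)$ on the disk of half the radius. Hence $1=\phi'(X)(G(X)-X)(1+O(1/d))$. In the coordinate $Z$, the same argument and \eqref{eq:ZG} give $d\phi/dZ=1+O(1/d)$ on a disk of radius $cd$. By Cauchy's inequality $d^2\phi/dZ^2=O(d^{-2})$, and we use Abel's equation once more.
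\end{proof}

\section{The reduced modulus}

\subsection{The formal Fatou coordinates}

Fix a large $R$. For $j\in\Z$ and $L\leq c\|\eps\|^{-k}$, the \emph{petal $j$ of size $L$} is the domain around $\arg z=j\pi/k$, in the universal cover of $\C^*$, given by
$$R<|X|<L,\qquad|\arg(\vs_jX)|<\tfrac{7\pi}8 .$$
Let $S_j$ be the petal for $\eps=0$ and $L=\infty$, and fix $z_j\in S_j$. A \emph{Fatou coordinate of size $L$} is a univalent solution of Abel's equation on a petal of size $L$. A univalent solution on the disk $|X-\vs_jL|<L/4$ yields a Fatou coordinate of size $cL$, namely $\phi\circ G^n-n$ with $n=\vs_j\lfloor L\rfloor$.

\begin{proposition}\label{prop:formal}
There is a power series in $\eps$, with coefficients holomorphic on $S_j$, which is the asymptotic expansion of every family of Fatou coordinates of size $c\|\eps\|^{-k}$ vanishing at $z_j$. Two such families differ by $O(\exp(-c'\|\eps\|^{-k}))$. Both statements hold uniformly on compact subsets of $S_j$, as $\eps\to0$ in any set of parameters.
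\end{proposition}

\begin{proof}
Let $\phi_1,\phi_2$ have size $L$ and vanish at $z_j$. By Lemma~\ref{lem:abel}(2), their derivatives are close to $1$ away from the boundary of the petal, and by univalence they are uniformly bounded on compact sets. The map $\Theta=\phi_1\circ\phi_2^{-1}$ commutes with $T_1$. So it extends to a band $|\Im W|<cL$, on which $|\Theta'|\leq2$. The Fourier series of $\Theta'$ has constant term $1$, and $\Theta(0)=0$. Hence $\Theta=\id+O(e^{-cL})$ on each fixed band, and $\phi_1-\phi_2=O(e^{-cL})$ on compact sets.

For large $n$ let $\rho_n=2^{-n}$ and $L_n=c\rho_n^{-k}$. Apply Lemma~\ref{lem:abel}(1) to the vertical segment of length $L_n$ centered at $\vs_jL_n$, and extend along orbits. This gives a Fatou coordinate $\phi^{[n]}$ of size comparable to $L_n$, vanishing at $z_j$ and holomorphic on the whole polydisk $\|\eps\|<\rho_n$. By Cauchy's inequalities, each $\eps$-derivative of $\phi^{[n]}-\phi^{[n-1]}$ is $O(e^{-cL_n})$ on $\|\eps\|<\rho_{n+1}$. So the Taylor coefficients of $\phi^{[n]}$ converge at that rate, and their limits define the series. Also, the derivatives of $\phi^{[n]}$ of any given order are bounded on $\|\eps\|<\rho_{n+1}$, uniformly in $n$. For $\rho_{n+2}\leq\|\eps\|<\rho_{n+1}$, compare the given family with $\phi^{[n]}$ and apply Taylor's formula.
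\end{proof}

A \emph{formal Fatou coordinate} $\Phi_j$ is the sum of this series and of any element of $\C[[\eps]]$. The formal transition function $\Psi_j=\Phi_j\circ\Phi_{j-1}^{-1}$ commutes with $T_1$. The transition between Fatou coordinates of size $L$ has bounded derivative on a band $C<\vs_j\Im W<cL$, so its Fourier modes which grow with $\vs_j\Im W$ have exponentially small coefficients. We can therefore choose the additive series successively so that
\begin{equation}\label{eq:Psi}
\Psi_j(W)=W+\sum_{n\geq1}c_{j,n}\,e^{2\pi i\vs_jnW},\qquad c_{j,n}\in\C[[\eps]],\quad j\in\Z.
\end{equation}
We then call the system $(\Phi_j)_{j\in\Z}$ \emph{normalized}. It is unique up to adding one series $B$ to all $\Phi_j$, which multiplies $c_{j,n}$ by $e^{-2\pi i\vs_jnB}$.

Let $m\leq\infty$ be the least $n$ such that $c_{j,n}\neq0$ for some $j$. When $m<\infty$ we put
$$\alpha_j=2\pi i\,\vs_j\,m\,c_{j,m}.$$

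\subsection{Defining the reduced modulus}\label{sec:mod}

Let $f$ be a prepared antiholomorphic family and $g=f\circ f$. For real $\eps$, if $\phi$ is a Fatou coordinate on the petal $-j$, then $\ov{\phi\circ f_\eps}$ yields one of comparable size on the petal $j$. By Proposition~\ref{prop:formal}, the $\ov{\Phi_{-j}\circ f}$ are formal Fatou coordinates. Their transition functions are $\sigma\circ\Psi_{1-j}^{-1}\circ\sigma$, so they form a normalized system. Hence $\Phi_{-j}\circ f=\ov{\Phi_j}+A$, with $A\in\C[[\eps]]$ independent of $j$ and $A+\ov A=1$. After adding $(\ov A-A)/4$ to all $\Phi_j$, we have
\begin{equation}\label{eq:adapted}
\Phi_{-j}\circ f=\ov{\Phi_j}+\tfrac12 .
\end{equation}
We call such a system \emph{adapted}. It is unique up to adding $B\in\R[[\eps]]$, and it satisfies
\begin{equation}\label{eq:sym}
\sigma\circ\Psi_{1-j}^{-1}\circ\sigma=T_{1/2}\circ\Psi_j\circ T_{-1/2},\qquad\alpha_{1-j}=(-1)^{m+1}\ov{\alpha_j}.
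\end{equation}

\begin{definition}
Fix $\ell\in\Z$. The \emph{reduced modulus} of $f$ is $\mathcal M_\ell(f)=(b,m,[c_{\ell,m}])$. Here $c_{\ell,m}$ is computed in an adapted system, and the bracket is its class under multiplication by $e^{iB}$, $B\in\R[[\eps]]$. The last entry is omitted if $m=\infty$.
\end{definition}

A strict conjugacy $h$ pulls Fatou coordinates back to Fatou coordinates of comparable size, since $h_\eps(z)/z$ is close to $1$ for $\|\eps\|\ll|z|\ll1$. So it pulls adapted systems back to adapted systems, and $\mathcal M_\ell$ is an invariant.

\begin{remark}\label{rem:compare}
Proposition~\ref{prop:formal} applies to the Fatou coordinates of \cite{R23} over each $\Omega_s$. The conventions there differ from ours in two ways: $\Phi_j$ is shifted by $-j\pi ib/k$, and the transition functions of even index are inverted. This multiplies $c_{\ell,m}$ by a sign and by an exponential of $b$. Up to this factor and to the choice of the common translation, $c_{\ell,m}$ is the expansion of the $m$-th Fourier coefficient of $\Psi_{\ell,\eps,s}$, for $1\leq\ell\leq k$ and for any $s$.
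\end{remark}

\section{Sectoral sums}

We shall sum the series $c_{j,n}$ only along the curves $t\mapsto t\cdot\beta$, with $\beta$ near one point where the geometry is explicit. In this section and the next, $g$ is a prepared holomorphic family.

\subsection{The time coordinate near a symmetric polynomial}

Let $P_{\beta_*}(\zeta)=\zeta(\zeta^k-1)$. (For $k=1$ this polynomial must be centered: replace $\zeta$ by $\zeta+\frac12$ in the explicit formulas.) For $\beta$ near $\beta_*$, we call \emph{center} the root of $P_\beta$ near $0$, and \emph{leaves} the roots $\zeta_a$ near $e^{2\pi ia/k}$, $a\in\Z$. For $\eps=t\cdot\beta$, the periods of $X$ and $Z$ around $t\zeta_a$ are
\begin{equation}\label{eq:periods}
\varpi_a=\frac{2\pi i}{t^kP_\beta'(\zeta_a)},\qquad\omega_a=\varpi_a+2\pi i\,b(\eps)\frac{\zeta_a^k}{P_\beta'(\zeta_a)} .
\end{equation}
For $\beta=\beta_*$, the equation $d\zeta/dY=P_\beta(\zeta)$ has the solutions
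\begin{equation}\label{eq:explicit}
\varphi_a(Y)=e^{2\pi ia/k}(1-e^{kY})^{-1/k},\qquad Y\notin i(-\infty,0]\cup i[\tfrac{2\pi}k,\infty).
\end{equation}
They tend to $\zeta_a$ as $\Re Y\to-\infty$, and to the center as $\Re Y\to+\infty$. Fix $\eta=\pi/100$.

\begin{lemma}\label{lem:sheet}
For $\beta$ in a neighborhood $\mathcal N$ of $\beta_*$, the function $t\varphi_a(t^kX)$ deforms to a solution of $dz/dX=P_\eps(z)$, called the \emph{sheet} $a$. It is holomorphic outside the two cones of half-opening $\eta$ around $-\varpi_a\R_+$ and $\varpi_a+\varpi_a\R_+$. Near the vertices $0$ and $\varpi_a$, it is a branch of the inverse of $\int_\infty^zd\zeta/P_\eps$, evaluated at $X$ and $X-\varpi_a$ respectively. With $d=\min(|X|,|X-\varpi_a|)$,
\begin{equation}\label{eq:decay}
|z|\leq C(|t|+d^{-1/k}),\qquad|P_\eps(z)|\leq Cd^{-1-1/k}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Near $Y=0$, invert $Y=\int_\infty^\zeta d\zeta/P_\beta$. Then $1/\zeta$ is holomorphic in $(Y^{1/k},\beta)$, which gives the estimates there. By continuous dependence on $\beta$, the solution continues over any given compact part of the domain of \eqref{eq:explicit}. Far to the left and to the right, it has entered the domain of a linearizing coordinate at a root $p$. In that coordinate it is a multiple of $\exp(P_\beta'(p)Y)$. So it continues to infinity outside the cones and converges exponentially. On the left it has period $\varpi_a$. Continuing this identity along the negative real axis gives the behavior at the second vertex.
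\end{proof}

For $q\in\Z$ let $V_q$ be the sector of small $t\neq0$ with
$$|k\arg t-(q+\tfrac12)\pi|<\tfrac{5\pi}8 .$$
Its opening exceeds $\pi/k$. The overlap of $V_{q-1}$ and $V_q$ is bisected by the ray $\arg t=q\pi/k$. For $t\in V_q$ and $\mathcal N$ small, $|\arg((-1)^q\varpi_a)|<\frac{5\pi}8+\eta$. Let $\mathcal C$ be the convex cone spanned by $(-1)^q$ and $\varpi_a$, widened by $2\eta$ on each side. For a large $R'$, put
$$\mathcal U_a^q=\big\{X:\ \operatorname{dist}\big(X,\,(-\mathcal C)\cup(\varpi_a+\mathcal C)\big)>R'\big\}.$$
To \emph{shrink} $\mathcal U_a^q$ means to widen $\mathcal C$ by $\eta$ and to increase $R'$. We shall do so twice.

Put $j=q+2a$. Formula \eqref{eq:explicit} shows that, in the sheet $a$, the direction $(-1)^q$ from $0$ is the axis of the petal $j+1$, and the direction $-(-1)^q$ from $\varpi_a$ is the axis of the petal $j$. So $\mathcal U_a^q$ joins these two petals. It has two ends, one at the leaf and one at the center.

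\subsection{The sectoral Fatou coordinates}

\begin{proposition}\label{prop:sect}
For $\beta\in\mathcal N$ and $t\in V_q$, there are Fatou coordinates $\Phi_\nu^q$, $\nu\in\Z$, of size $c|t|^{-k}$, holomorphic in $t$, with $\Phi_0^q(z_0)=0$ and the following properties. The bounds are uniform in $(t,\beta)$.
\begin{enumerate}
\item For $j=q+2a$, both $\Phi_j^q$ and $\Phi_{j+1}^q$ extend to $\mathcal U_a^q$, where $\Phi_{j+1}^q=\Phi_j^q+\omega_a$. Each differs by a bounded function from the continuation of $Z$ from its petal.
\item The function $\Psi_\nu^q=\Phi_\nu^q\circ(\Phi_{\nu-1}^q)^{-1}$ has the form \eqref{eq:Psi} on a half-plane $\vs_\nu\Im W>C$, with coefficients $|c_{\nu,n}^q|\leq C^n$.
\item $\Phi_{\nu+2k}^q=\Phi_\nu^q+2\pi ib$, as functions of $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the line through $\varpi_a/2$ orthogonal to the axis of $\mathcal C$. Its angle with $\R$ exceeds $\frac\pi8$, and its distance to the removed cones is at least $c|t|^{-k}$. Adding an element of $\mathcal C$ to a point does not decrease its distance to $-\mathcal C$, and $(-1)^q(G(X)-X)\in\mathcal C$. So every point of $\mathcal U_a^q$ is joined to the strip along $\mathcal L$, inside $\mathcal U_a^q$, both by an orbit and by a horizontal segment. Lemma~\ref{lem:abel}(1) thus gives a univalent solution $\phi$ on $\mathcal U_a^q$.

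After shrinking, each point is the center of a disk of radius $cd$ on which $\phi$ is univalent. By \eqref{eq:decay} and Lemma~\ref{lem:abel}(2), $d\phi/dZ=1+O(d^{-1-1/k})$. Integrating along segments, we see that $\phi-Z$ has bounded oscillation and has a limit at each end. A solution with $\phi-Z$ bounded is unique up to a constant, by Liouville's theorem on $\C/\Z$. Hence $\mathcal L$ can be kept locally fixed as $t$ varies, which gives holomorphic dependence. Restricting $\phi$ to the two petals defines $\Phi_j^q$ and $\Phi_{j+1}^q$ up to constants.

Let $\Gamma_\nu$ be the half-line issuing from $X=0$ between the petals $\nu-1$ and $\nu$, parallel to the line $\mathcal L$ of the sheet $0$. Along it, $\vs_\nu\Im X\to+\infty$. A thin cone around $\Gamma_\nu$, with a bounded part removed, lies in the domains of both $\Phi_{\nu-1}^q$ and $\Phi_\nu^q$. The two functions $z(X)$ agree on this cone, because they do so near its vertex. So $\Psi_\nu^q-\id$ is periodic and bounded on a half-plane. We choose the constants so that it tends to $0$ at infinity. This proves (2).

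With this choice, $u_\nu=\Phi_\nu^q-Z$ and $u_{\nu-1}$ have the same limit along $\Gamma_\nu$. The half-line $\Gamma_{j+1}$ appears twice in the sheet $a$. The two copies differ by the translation $\varpi_a$, and both go to the leaf. Hence $u_j=u_{j+1}$ on $\mathcal U_a^q$, while the two continuations of $Z$ differ by $\omega_a$. This proves (1). Finally, all $u_\nu$ have the same limit at the center. So $u_{\nu+2k}=u_\nu$, which is (3).
\end{proof}

The construction depends only on $q$ modulo $2k$. We call a quantity \emph{negligible} if it is $O(\exp(-c|t|^{-k}))$. Fourier coefficients are integrals over fixed segments. So Proposition~\ref{prop:formal} shows that $c_{\nu,n}^q$ has the expansion $c_{\nu,n}(t\cdot\beta)$, for the normalized system with $\Phi_0(z_0)=0$, and that $c_{\nu,n}^q-c_{\nu,n}^{q-1}$ is negligible. By (3),
\begin{equation}\label{eq:periodic}
\Phi_{\nu+2k}=\Phi_\nu+2\pi ib,\qquad c_{\nu+2k,n}=e^{4\pi^2\vs_\nu nb}\,c_{\nu,n}.
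\end{equation}
Here and below we use that a series in $\eps$ vanishes if it vanishes on the curves $t\cdot\beta$ for an open set of $\beta$.

\begin{lemma}\label{lem:watson}
Let $F^q$, $q\in\Z/2k\Z$, be bounded holomorphic functions on $V_q$ with negligible differences $F^q-F^{q-1}$. If their asymptotic expansion is zero, then they vanish.
\end{lemma}

\begin{proof}
By the Ramis--Sibuya theorem, the expansion is of Gevrey order $1/k$. Watson's lemma applies, since the opening of $V_q$ exceeds $\pi/k$. See \cite{LR} for both results.
\end{proof}

\subsection{From formal transition functions to conjugacies}

\begin{proposition}\label{prop:conv}
Let $g,\tilde g$ have the same $k$ and $b$, and normalized systems with $\Psi_\nu=\wt\Psi_\nu$ for all $\nu$. If $m=\infty$, assume also that $\Phi_0(z_0)=\wt\Phi_0(z_0)$. Then there is a strict conjugacy $h$ with $\wt\Phi_\nu\circ h=\Phi_\nu$.
\end{proposition}

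\begin{proof}
By \eqref{eq:periodic}, the $\wt\Phi_\nu^{-1}\circ\Phi_\nu$ glue to a formal conjugacy $h$, whose coefficients are holomorphic on a punctured disk. We may assume that $\Phi_0(z_0)=0$. Put $B=\wt\Phi_0(z_0)$.

If $m=\infty$, take any $\beta\in\mathcal N$ and let $B^q=0$. Otherwise choose $j$ with $c_{j,m}\neq0$, and $\beta\in\mathcal N$ with $c_{j,m}(t\cdot\beta)\not\equiv0$. Define $B^q$ by
$$e^{2\pi i\vs_jmB^q}=\tilde c_{j,m}^{\,q}/c_{j,m}^q,\qquad\lim_{t\to0}B^q=B(0).$$
The $B^q$ have the expansion $B(t\cdot\beta)$ and negligible differences. Add $B^q$ to all $\wt\Phi_\nu^q$. By Lemma~\ref{lem:watson}, we now have $\wt\Psi_\nu^q=\Psi_\nu^q$.

After shrinking, $(\wt\Phi_\nu^q)^{-1}\circ\Phi_\nu^q$ is defined on the domains $\mathcal U_a^q$. It has the form $X+\tau^q$, with $\tau^q$ uniformly bounded. The functions $\tau^q$ match along the $\Gamma_\nu$, and they define one function of $z$ near a small circle $|z|=r$, with $r$ independent of $(t,\beta)$. The $\Gamma_\nu$ cut this circle into $2k$ arcs. In each sheet, two arcs and four half-lines bound a region of $\mathcal U_a^q$, namely a strip with two indentations. For $n\geq0$, the form $\tau^qz^nP_\eps(z)\,dX$ is holomorphic there and decays at infinity by \eqref{eq:decay}. Apply Cauchy's theorem and add over the $k$ sheets. The half-lines cancel, and we get
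$$\int_{|z|=r}\tau^qz^n\,dz=0,\qquad n\geq0 .$$
So $\tau^q$ extends holomorphically to $\D_r$, with the same bound. By analytic continuation, the flow of $P_\eps\frac\partial{\partial z}$ at time $\tau^q(z)$ is a conjugacy $h^q$ on $\D_r$.

On $V_{q-1}\cap V_q$, the function $\wt\Phi_\nu^q\circ h^{q-1}$ solves Abel's equation for $g$ on the strip along $\mathcal L$, and differs from $Z$ by a bounded function. So it equals $\Phi_\nu^q+K_\nu$, where the constant $K_\nu$ tends to $0$ with $t$. It follows that $\Psi_\nu^q=T_{K_\nu}\circ\Psi_\nu^q\circ T_{-K_{\nu-1}}$. Thus $K_\nu=K$ is independent of $\nu$. If $m<\infty$, then $e^{2\pi imK}=1$, so $K=0$. If $m=\infty$, we use
$$\wt\Phi_0^q\circ(\wt\Phi_0^{q-1})^{-1}=\Phi_0^q\circ(\Phi_0^{q-1})^{-1}+K .$$
Both compositions fix $0$, so again $K=0$.

Hence $h^q=h^{q-1}$. These maps glue to a bounded holomorphic function, which extends across $t=0$. Its Taylor series is $h(z,t\cdot\beta)=\sum h_n(z,\beta)t^n$, where $h_n$ is a polynomial in $\beta$ of degree at most $n$. This holds for an open set of $\beta$, so the coefficients of $h$ are holomorphic on $\D_r$. By Baire's theorem, $\sup_{\D_{r/2}}|h_n(\cdot,\beta)|\leq C^{n+1}$ for all $n$ and all $\beta$ in some polydisk. Cauchy's inequalities and the bound on the degree give a bound of the same form for the coefficients of $h_n$. So $h$ converges. At $\eps=0$ it is $z+O(z^{k+1})$, because $\tau^q$ is bounded.
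\end{proof}

\section{The Stokes phenomenon in the parameter}

Throughout this section $m<\infty$.

\subsection{The leading jump}

Regard the $c_{\nu,n}$ as indeterminates of \emph{weight} $\vs_\nu n$, and put $E_\nu=e^{2\pi i\vs_\nu mW}$. For $j\in\Z$ let
$$\xi_{j,j-1}=c_{j+1,m}E_{j+1},\qquad\xi_{j,j+1}=c_{j,m}E_j,$$
$$\xi_{j,j}=c_{j,m}E_j+c_{j+1,m}E_{j+1}+2\alpha_jc_{j+1,m},$$
and $\xi_{j,\nu}=0$ for the other $\nu$. We define a derivation $d_j$ of the polynomial ring by identifying the coefficients of $e^{2\pi i\vs_\nu nW}$, $n\geq1$, in
\begin{equation}\label{eq:dj}
d_j\Psi_\nu=\xi_{j,\nu}\circ\Psi_\nu-\Psi_\nu'\,\xi_{j,\nu-1}.
\end{equation}
It preserves weights, and it acts only on the indices $j-1\leq\nu\leq j+2$. The constant in $\xi_{j,j}$ is chosen so that the right-hand side has no constant term when $c_{\nu,n}=0$ for $n<m$. Finally, let
$$D_j=\sum_{p\in\Z}d_{j+2kp}.$$
For a polynomial $Q$, we write $Q^q$ for its value at the $c_{\nu,n}^q$.

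On the ray $\arg t=q\pi/k$, put $\lambda_a=\exp((-1)^q2\pi i\omega_a)$. By \eqref{eq:periods},
$$\log|\lambda_a|=-4\pi^2|t|^{-k}\Re\big(1/P_\beta'(\zeta_a)\big)+O(1).$$
So $\lambda_a$ is negligible. If $k\geq2$ and $P_\beta=\zeta^{k+1}-\zeta-s$ with small $s>0$, then
$$\frac1{P_\beta'(\zeta_a)}=\frac1k-\frac{k+1}{k^2}\,s\,e^{-2\pi ia/k}+O(s^2).$$
Hence there is a nonempty open set $\mathcal N_0\subset\mathcal N$ on which $\lambda_a/\lambda_0$ is negligible for all $a\notin k\Z$. For $k=1$ we take $\mathcal N_0=\mathcal N$.

\begin{proposition}\label{prop:jump}
Let $\beta\in\mathcal N_0$. On the ray $\arg t=q\pi/k$ there is a bounded function $\kappa(t)$ such that, for all $\nu$ and $n$,
\begin{equation}\label{eq:jump}
c_{\nu,n}^q-c_{\nu,n}^{q-1}=\lambda_0^m\Big((D_qc_{\nu,n})^{q-1}+\kappa\,\vs_\nu n\,c_{\nu,n}^{q-1}+\text{\rm negligible}\Big).
\end{equation}
\end{proposition}

\begin{proof}
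We write $+$ and $-$ for the superscripts $q$ and $q-1$, and we put $\lambda=|\lambda_0|$. By Lemma~\ref{lem:watson}, $c_{\nu,n}^\pm=0$ for $n<m$. The maps $\Theta_\nu=\Phi_\nu^+\circ(\Phi_\nu^-)^{-1}$ commute with $T_1$, and $\Theta_\nu-\id$ is negligible on each fixed horizontal band. Let $\kappa_\nu$ be its constant term. Fix a wide band, and let $\vartheta$ be the supremum of $|\Theta_\nu-\id-\kappa_\nu|$ on it, for $\nu$ ranging over one period.

Let $j=q+2a$. The domain $\mathcal U_a^+$ joins the petals $j$ and $j+1$, and $\mathcal U_a^-$ joins the petals $j-1$ and $j$. They lie in the same sheet. Both contain a wide neighborhood of the segment $[0,\varpi_a]$, apart from bounded pieces at its ends. Hence $\Xi=\Phi_{j+1}^+\circ(\Phi_j^-)^{-1}$ extends to the long band
$$C<\vs_{j+1}\Im W<|\Im\omega_a|-C,$$
where $\Xi-\id$ is periodic and bounded. By Proposition~\ref{prop:sect}(1), $\Xi_*=T_{-\omega_a}\circ\Xi\circ T_{\omega_a}$ equals $\Phi_j^+\circ(\Phi_{j-1}^-)^{-1}$. Looking near the two ends of the segment, we obtain
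\begin{equation}\label{eq:Xi}
\Xi=\Psi_{j+1}^+\circ\Theta_j=\Theta_{j+1}\circ\Psi_{j+1}^-,\qquad\Xi_*=\Psi_j^+\circ\Theta_{j-1}=\Theta_j\circ\Psi_j^- .
\end{equation}

The first pair of identities extends $\Theta_j$ and $\Theta_{j+1}$ to the long band. At its far edge, $\Psi_{j+1}^\pm=\id+O(\lambda^m)$. So on a fixed line $\vs_j\Im W=C$, for $\nu=j,j+1$,
$$\Theta_\nu(W+\omega_a)-\omega_a=\Xi_*(W)+O(\lambda^m)=\Psi_j^-(W)+\kappa_j+O(\vartheta+\lambda^m).$$
Therefore, for $n\geq1$, the coefficient of $e^{2\pi i\vs_jnW}$ in $\Theta_j$ and in $\Theta_{j+1}$ is
$$\lambda_a^n\big(c_{j,n}^-+O(C^n(\vartheta+\lambda^m))\big).$$
Exchanging the roles of the two pairs in \eqref{eq:Xi}, we find that the coefficient of $e^{2\pi i\vs_{j+1}nW}$ in $\Theta_{j-1}$ and in $\Theta_j$ is
$$\lambda_a^n\big(c_{j+1,n}^-+O(C^n(\vartheta+\lambda^m))\big).$$
As $a$ varies, this accounts for all nonconstant modes of all $\Theta_\nu$. Summing gives $\vartheta\leq C\lambda^m+C\lambda\vartheta$, so $\vartheta=O(\lambda^m)$. It follows that the modes with $n\neq m$ contribute $O(\lambda^{m+1})$. By the choice of $\mathcal N_0$,
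$$\Theta_\nu=\id+\lambda_0^m\Big(\sum_{p\in\Z}\xi^-_{q+2kp,\nu}+\kappa_\nu'+\text{negligible}\Big)$$
for some constants $\kappa_\nu'$. Since $\Theta_0(0)=0$, the constant $\kappa_0'$ is bounded. Now expand $\Psi_\nu^+=\Theta_\nu\circ\Psi_\nu^-\circ\Theta_{\nu-1}^{-1}$ on a fixed horizontal line. The constant terms show, inductively, that $\kappa_\nu'-\kappa_0'$ is negligible. The other terms give \eqref{eq:jump}, with $\kappa=-2\pi i\kappa_0'$.
\end{proof}

\subsection{The derivations preserve relations}

\begin{proposition}\label{prop:rel}
Let $g,\tilde g$ have the same $k$, $b$ and $m$. Let $Q$ be a polynomial in the $c_{\nu,n}$ and the $\tilde c_{\nu,n}$, homogeneous for the weight in each of the two sets of variables. Let $D_j$ act on both sets. If $Q$ vanishes on the series of $g$ and $\tilde g$, then so does $D_jQ$.
\end{proposition}

\begin{proof}
By homogeneity, the choice of normalized systems is irrelevant. Let $\beta\in\mathcal N_0$. Lemma~\ref{lem:watson} gives $Q^q=0$ for all $q$. The factor $\lambda_0^m$ is the same for the two families. Substitute \eqref{eq:jump} in $Q^j-Q^{j-1}=0$. By Euler's identity, the terms in $\kappa$ and $\tilde\kappa$ are multiples of $Q^{j-1}=0$. So $(D_jQ)^{j-1}$ is negligible on a ray, and its asymptotic expansion is zero. This holds for all $\beta$ in the open set $\mathcal N_0$.
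\end{proof}

Taking $\tilde g=g$, we can apply this to the relations satisfied by one family.

\begin{lemma}\label{lem:order}
If $\alpha_\nu\neq0$ for one even and one odd $\nu$, then $\alpha_\nu\neq0$ for all $\nu$, and $c_{\nu,n}=0$ unless $m$ divides $n$.
\end{lemma}

\begin{proof}
For $k\geq2$ we have $D_j\alpha_{j-1}=\alpha_{j+1}$, so $\alpha_{j-1}=0$ implies $\alpha_{j+1}=0$. Together with \eqref{eq:periodic}, which is enough when $k=1$, this proves the first claim.

Suppose that $c_{j,n}\neq0$ with $m\nmid n$, and take $n$ minimal over all $j$. Then $n>m$ and $c_{j,n-m}=0$. By \eqref{eq:dj} and minimality, the value of $D_jc_{j,n-m}$ is $-2\pi i\vs_j(n+m)c_{j+1,m}c_{j,n}$. It is not zero, which contradicts Proposition~\ref{prop:rel}.
\end{proof}

Assume the hypothesis of Lemma~\ref{lem:order}. In the coordinate $x=E_\nu$, the function $\Psi_\nu$ becomes
$$\psi_\nu(x)=x+\alpha_\nu x^2+\sum_{n\geq2}\gamma_{\nu,n}\alpha_\nu^nx^{n+1}.$$
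We put
$$y_\nu=\alpha_\nu\alpha_{\nu+1},\qquad\mu_\nu=3(\gamma_{\nu,2}-1).$$
Let $\mathcal R$ be the ring of polynomials of weight zero in the $c_{\nu,nm}$ and the $\alpha_\nu^{-1}$. It contains $y_\nu$, $\mu_\nu$ and $\gamma_{\nu,n}$. Its elements have values in the fraction field of $\C[[\eps]]$. These values do not depend on the normalized system, and they are unchanged when all indices are shifted by $2k$. Formula \eqref{eq:dj} now reads
\begin{equation}\label{eq:dpsi}
\begin{aligned}
d_j\psi_{j-1}&=\alpha_{j+1}\psi_{j-1}^2,\\
d_j\psi_j&=\alpha_{j+1}(\psi_j'-1)-2y_j\psi_j+\alpha_j\psi_j^2,\\
d_j\psi_{j+1}&=\alpha_j(\psi_{j+1}'-1)-(2y_jx+\alpha_{j+1}x^2)\psi_{j+1}',\\
d_j\psi_{j+2}&=-\alpha_jx^2\psi_{j+2}'.
\end{aligned}
\end{equation}
For $k\geq2$ these four indices are distinct modulo $2k$, and the terms in $x^2$ give
\begin{equation}\label{eq:dalpha}
\begin{aligned}
D_j\alpha_{j-1}&=\alpha_{j+1},&D_j\alpha_j&=\alpha_j\big(1+y_j(1+\mu_j)\big),\\
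D_j\alpha_{j+2}&=-\alpha_j,\quad&D_j\alpha_{j+1}&=-\alpha_{j+1}\big(1+y_j(1-\mu_{j+1})\big).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:dy}
\begin{aligned}
D_jy_{j-1}&=y_{j-1}+y_j+y_{j-1}y_j(1+\mu_j),\\
-D_{j-1}y_j&=y_{j-1}+y_j+y_{j-1}y_j(1-\mu_j).
\end{aligned}
\end{equation}

\subsection{One product determines all the coefficients}

Let $g,\tilde g$ have the same $k$, $b$ and $m$, and satisfy the hypothesis of Lemma~\ref{lem:order}. We call $Q\in\mathcal R$ \emph{shared} if it has the same value for both families. The shared elements form a ring, in which we may cancel a shared factor of nonzero value. After clearing denominators, Proposition~\ref{prop:rel} shows that this ring is stable under every $D_j$.

\begin{theorem}\label{thm:rigid}
Suppose that $\alpha_\ell\alpha_{\ell'}$ is shared for some $\ell,\ell'$ of opposite parity. If $k=1$, suppose also that $\mu_0$ and $\mu_1$ are shared. Then, with $u=(\tilde\alpha_\ell/\alpha_\ell)^{\vs_\ell}$,
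\begin{equation}\label{eq:u}
\tilde c_{\nu,nm}=u^{\vs_\nu n}c_{\nu,nm}\qquad\text{for all }\nu\in\Z,\ n\geq1 .
\end{equation}
\end{theorem}

\begin{proof}
We first show that all $y_\nu$ are shared. By \eqref{eq:periodic}, $\ell$ and $\ell'$ matter only modulo $2k$. This settles the case $k=1$. The formulas \eqref{eq:dalpha} are invariant under a shift of the indices, which we use freely.

\smallskip\noindent\emph{The case $k=2$.} We may assume that $y_0$ is shared. By \eqref{eq:dalpha} and \eqref{eq:periodic},
$$D_2y_0=\alpha_0\alpha_3-\alpha_{-2}\alpha_1=\Lambda\,(y_3-y_1),$$
where $\Lambda=e^{\pm4\pi^2mb}$, with a sign depending on the shift. So $y_3-y_1$ is shared. Adding the four identities \eqref{eq:dy} for $j=0$ and $j=1$, we get
\begin{equation}\label{eq:k2}
D_1y_0-D_3y_0+D_0(y_3-y_1)=4y_0+2(1+y_0)(y_1+y_3).
\end{equation}
Suppose that the value of $y_0$ is $-1$. Then all $D_jy_0$ vanish, hence so do $y_3-y_1$ and $D_0(y_3-y_1)$, and \eqref{eq:k2} reads $0=-4$. So $1+y_0\neq0$, and \eqref{eq:k2} shows that $y_1+y_3$ is shared. Thus $y_1$ and $y_3$ are shared, and so is $y_2=\Lambda y_1y_3/y_0$.

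\smallskip\noindent\emph{The case $k\geq3$, with $\ell'-\ell\not\equiv1,3\pmod{2k}$.} Here
$$D_{\ell+1}(\alpha_\ell\alpha_{\ell'})=\alpha_{\ell+2}\alpha_{\ell'},\qquad D_{\ell'-2}(\alpha_\ell\alpha_{\ell'})=-\alpha_\ell\alpha_{\ell'-2}.$$
So $\alpha_{\nu+2}/\alpha_\nu$ is shared for one $\nu$ of each parity. Since $2k\geq6$, we have $D_{\nu+3}(\alpha_{\nu+2}/\alpha_\nu)=\alpha_{\nu+4}/\alpha_\nu$. By induction and periodicity, all $\alpha_{\nu+2}/\alpha_\nu$ are shared, and hence all $y_\nu$.

\smallskip\noindent\emph{The remaining case.} We may exchange $\ell$ and $\ell'$, so only $k=3$ with $\ell'-\ell\equiv3$ is left. Say $Q=\alpha_0\alpha_3$ is shared, and with it $\alpha_3\alpha_6$. Then the following are shared:
\begin{align*}
D_1Q&=y_2-y_0,&M&=D_3Q/Q=1+y_3(1+\mu_3),\\
D_4(\alpha_3\alpha_6)&=y_5-y_3,&N&=-D_2Q/Q=1+y_2(1-\mu_3),\\
D_3(y_2-y_0)&=My_2+y_3,&D_2(y_5-y_3)&=y_2+Ny_3 .
\end{align*}
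Suppose that $MN=1$. Since $D_5N=0$ and $D_5M=(M-1)\alpha_6/\alpha_4$, we get $M=N=1$. This means $1+\mu_3=1-\mu_3=0$, which is absurd. So $MN\neq1$, and the last line shows that $y_2$ is shared. The previous case now applies, with $(\ell,\ell')=(3,2)$.

\smallskip
All $y_\nu$ are thus shared. So are all $\mu_\nu$, by \eqref{eq:dy} if $k\geq2$, and by hypothesis if $k=1$. For $n\geq2$, the terms in $x^{n+1}$ of the second line of \eqref{eq:dpsi} give
$$D_j\gamma_{j,n}=(n+2)\,y_j\,\gamma_{j,n+1}+\big(\text{a polynomial in }y_j,\gamma_{j,2},\dots,\gamma_{j,n}\big).$$
When $k=1$, the derivation $d_{j-2}$ also acts on $\psi_j$, and the polynomial involves in addition the shared element $\alpha_{j-2}/\alpha_j$. By induction, all $\gamma_{j,n}$ are shared. The equalities $\tilde y_\nu=y_\nu$ give $\tilde\alpha_\nu=u^{\vs_\nu}\alpha_\nu$. Hence $\wt\psi_\nu(x)=u^{-\vs_\nu}\psi_\nu(u^{\vs_\nu}x)$, which is \eqref{eq:u}.
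\end{proof}

\section{The classification theorem}

Let $f$ be a prepared antiholomorphic family with $m<\infty$. The indices $j$ and $1-j$ have opposite parity, so by \eqref{eq:sym} Lemma~\ref{lem:order} applies to $g=f\circ f$. Thus, for every $\ell$, the integer $m$ is the index of the first nonzero coefficient of $\Psi_\ell$.

\begin{theorem}\label{thm:main}
Let $k\geq2$ and $\ell\in\Z$. Two prepared unfoldings $f,\tilde f$ of antiholomorphic parabolic points of codimension $k$ are strictly conjugate if and only if $\mathcal M_\ell(f)=\mathcal M_\ell(\tilde f)$.
\end{theorem}

\begin{proof}
Necessity was shown in Section~\ref{sec:mod}. Conversely, suppose first that $m<\infty$. Adding a real series to one of the adapted systems, we arrange that $\tilde\alpha_\ell=\alpha_\ell$. By \eqref{eq:sym}, $\alpha_\ell\alpha_{1-\ell}$ is shared. Theorem~\ref{thm:rigid}, with $u=1$, gives $\wt\Psi_\nu=\Psi_\nu$ for all $\nu$. Proposition~\ref{prop:conv} then gives a strict conjugacy $h$ between the second iterates, with $\wt\Phi_0\circ h=\Phi_0$. By \eqref{eq:adapted},
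$$\wt\Phi_0\circ h\circ f=\ov{\Phi_0}+\tfrac12=\wt\Phi_0\circ\tilde f\circ h,$$
so $h\circ f=\tilde f\circ h$.

If $m=\infty$, Proposition~\ref{prop:conv} gives a strict conjugacy $h$ from $g$ to $v_\eps^1$, and $Z\circ h$ is a normalized system for $g$. The corresponding series $A$ of Section~\ref{sec:mod} converges. Composing $h$ with the flow of $v_\eps$ at time $(\ov A-A)/4$ makes the system adapted. As above, $h$ then conjugates $f$ to $\sigma\circ v_\eps^{1/2}$. The same holds for $\tilde f$.
\end{proof}

In codimension $1$, exactly one more coefficient is needed.

\begin{theorem}\label{thm:one}
For $k=1$, the tuple $(b,m,|\alpha_1|^2,\mu_1)$ is a complete invariant of strict conjugacy, the last two entries being omitted if $m=\infty$. The reduced modulus $\mathcal M_1$ is not complete.
\end{theorem}

\begin{proof}
The case $m=\infty$ is as before. Inverting $\psi_\nu$ changes the sign of $\mu_\nu$, so \eqref{eq:sym} gives $\mu_0=-\ov{\mu_1}$. Hence Theorem~\ref{thm:rigid} applies. The Laurent series $u$ in one variable satisfies $u\ov u=1$, so $u=e^{iB}$ with $B\in\R[[\eps]]$. We conclude as in Theorem~\ref{thm:main}.

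For the second claim, recall that every transition function is realized by an antiholomorphic parabolic germ of codimension $1$ \cite{GR21}. Take $f_0=\sigma\circ(v_0^{1/2}+z^4\rho(z))$ with $b=0$, $c_{1,1}\neq0$ and $\Re\mu_1\neq0$. With $b\equiv0$, let
$$f_\eps=\sigma\circ(v_\eps^{1/2}+P_\eps^2\rho),\qquad\tilde f_\eps(z)=-f_\eps^{-1}(-z).$$
Both families are prepared. The system $\wt\Phi_\nu(z)=-\Phi_{\nu+1}(-z)$ is normalized, and it gives $\wt\psi_\nu=\psi_{\nu+1}$. So $\tilde y_0=y_1=y_0$, that is, $|\tilde\alpha_1|^2=|\alpha_1|^2$. As we have just seen, this implies $\mathcal M_1(\tilde f)=\mathcal M_1(f)$. But $\tilde\mu_1=\mu_0=-\ov{\mu_1}\neq\mu_1$.
\end{proof}

\section{Applications}

\subsection{Classification by one real series}

The series $|\alpha_\ell|^2=\alpha_\ell\ov{\alpha_\ell}\in\R[[\eps]]$ is an invariant which involves no quotient.

\begin{theorem}\label{thm:real}
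Let $f,\tilde f$ be prepared, of codimension $k\geq2$, and suppose that $f_0$ and $\tilde f_0$ are not analytically conjugate to their formal normal forms.
\begin{enumerate}
\item For any $\ell$, the families are strictly conjugate if and only if they have the same $b$, $m$ and $|\alpha_\ell|^2$.
\item If $k\geq3$, they are strictly conjugate if and only if $|\alpha_1|^2=|\tilde\alpha_1|^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only sufficiency needs proof. By the classification of germs \cite{GR21}, each family has a coefficient $c_{\nu,n}$ which does not vanish at $\eps=0$. In particular $m$ and $\tilde m$ are finite.

(1) Theorem~\ref{thm:rigid} gives \eqref{eq:u}, with $u\ov u=1$. Some $c_{\nu,nm}$ is a unit, so $u^{\vs_\nu n}\in\C[[\eps]]$. This ring is factorial, so it contains $u^{\vs_\nu}$, and also its conjugate $u^{-\vs_\nu}$. Hence $u=e^{iB}$ with $B\in\R[[\eps]]$, and Theorem~\ref{thm:main} applies.

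(2) We must recover $m$ and $b$. We have $y_0=\pm\tilde y_0$, so $y_0^q=\pm\tilde y_0^q$ by Lemma~\ref{lem:watson}. Since $D_2y_0=\alpha_0\alpha_3$, formula \eqref{eq:jump} gives, on the ray $\arg t=2\pi/k$,
$$\lambda_0^m\big((\alpha_0\alpha_3)^1+\text{negligible}\big)=\pm\tilde\lambda_0^{\tilde m}\big((\tilde\alpha_0\tilde\alpha_3)^1+\text{negligible}\big).$$
For generic $\beta\in\mathcal N_0$, each bracket is comparable to a power of $|t|$. By \eqref{eq:periods},
$$\lambda_0/\tilde\lambda_0=\exp\big(-4\pi^2\,(b-\tilde b)(t\cdot\beta)\,\chi(\beta)\big),\qquad\chi(\beta)=\zeta_0^k/P_\beta'(\zeta_0).$$
This ratio has a finite nonzero limit, so $m=\tilde m$. Then $(\lambda_0/\tilde\lambda_0)^m$ has the same expansion in $t$ as $\tilde\alpha_0\tilde\alpha_3/\alpha_0\alpha_3$, and its Taylor coefficients are rational in $\beta$.

The algebraic function $\chi$ is not rational. Indeed, continuation in $\beta$ can send the leaf $\zeta_0$ to the center, which changes $\chi(\beta_*)$ from $1/k$ to $0$. The exponential of a nonconstant algebraic function is not rational, so the constant Taylor coefficient forces $b(0)=\tilde b(0)$. If $b\neq\tilde b$, the next nonzero Taylor coefficient is the product of $\chi$ and of a nonzero polynomial. This is again impossible. So $b=\tilde b$, and (1) applies.
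\end{proof}

In the notation of \cite{R23}, consider the product of the $m$-th Fourier coefficients of $\Psi_{\ell,\eps,s}$ and $\Psi_{-\ell,\eps,s}$. By Remark~\ref{rem:compare}, its expansion is $|\alpha_\ell|^2$, up to a factor determined by $b$ and $m$. So in (1) it is enough to know this scalar function on a set $\{t\cdot\beta:\ 0<t<t_0,\ \beta\in O\}\subset\Omega_s$, where $O$ is any nonempty open subset of $\R^k$ or of $\C^k$.

\begin{remark}
The hypothesis on $f_0$ cannot be removed. Let $k\geq2$ and $b\equiv0$. For small $w\in\C$, let $U(s,s')$ be the evolution map from time $s'$ to time $s$ of
$$dz/ds=P_\eps(z)+iP_\eps(z)^2\Re(we^{2\pi is}),$$
and let $f_{\eps,w}=\sigma\circ U(\frac12,0)$. This family is prepared. The equation is invariant under $(z,s)\mapsto(\ov z,s+\frac12)$. So the second iterate is $U(1,0)$, and $U(s,0)$ strictly conjugates $f_{\eps,w}$ to $f_{\eps,e^{2\pi is}w}$.

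The proof of Proposition~\ref{prop:formal} allows $w,\ov w$ as additional analytic parameters. Thus $c_{0,1}c_{1,1}$ depends on $w$ only through $|w|^2$, and $c_{1,1}$ vanishes for $w=0$. For $\eps=0$, the function $P_0$ is a constant multiple of $Z^{-1-1/k}$. To first order in $w$, and up to a common translation of the Fatou coordinates, $\Psi_1(W)-W$ is therefore a nonzero multiple of
$$\int_\R(W+s)^{-1-1/k}\Re(we^{2\pi is})\,ds=K\,\ov w\,e^{2\pi iW},$$
where $K\neq0$ by Hankel's formula. Now take $w=\eps_0+i\eps_1$ and $w=\eps_0-i\eps_1$. The two families have $m=1$ and the same $|\alpha_1|^2$. The linear parts of their series $c_{1,1}$ are not proportional, so they are not strictly conjugate.
\end{remark}

\subsection{Iterative roots and invariant curves}

\begin{corollary}
Let $f$ be prepared, with $m<\infty$. Then $g=f\circ f$ has a holomorphic $p$-th iterative root, tangent to the identity at $\eps=0$, if and only if $p$ divides $m$. In particular, $f_\eps$ has an invariant real analytic curve depending real analytically on $\eps$ if and only if $m$ is even.
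\end{corollary}

\begin{proof}
Such a root is a strict self-conjugacy which adds $1/p$ to all $\Phi_\nu$. Hence $e^{2\pi im/p}=1$. Conversely, if $p$ divides $m$, then by Lemma~\ref{lem:order} the systems $\Phi_\nu+1/p$ and $\Phi_\nu$ have the same transition functions. Proposition~\ref{prop:conv} gives the root. Finally, the curve exists if and only if $g$ has such a root with $p=2$ \cite[Section 4.2]{R23}.
\end{proof}

\end{document}
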